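\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\begin{document}

\title[Central Lozenges by Symmetry]{Counting Tilings of Hexagons\\
with a Central Lozenge by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the central lozenge occurs in one-third of the
tilings of a $(2n-1,2n,2n-1)$ or $(2n,2n-1,2n)$ hexagon. The proportion is
one of three coefficients of a symmetric polynomial, which are equal and add
up to~1. No determinant or sum is evaluated. The same setting gives a short
derivation of the formula of Helfgott and Gessel for every $(k,q,k)$ hexagon
with a central lozenge.
\end{abstract}
\maketitle

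\section{Introduction}

Kasteleyn \cite{K} showed that dimer coverings can be counted by linear
algebra. For a region of the triangular lattice without holes, his method
makes the number of tilings a determinant, and it makes the proportion of
tilings that use a given tile an entry of the inverse matrix \cite{Ke}. Such
an entry is usually hard to compute. We shall look at a case in which a
symmetry determines it, although the region itself lacks that symmetry.

An {\it $(a,b,c)$ hexagon\/} is a convex hexagon in the lattice of unit
equilateral triangles whose sides have lengths $a,b,c,a,b,c$ in cyclic order.
We draw the sides of length $b$ horizontally. A {\it lozenge\/} is a union of
two unit triangles with a common edge. When $k+q$ is odd, the center of a
$(k,q,k)$ hexagon is the midpoint of a horizontal unit edge, and the two
triangles on this edge form the {\it central lozenge}. Our subject is the
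first problem in Propp's list \cite{P}, together with its companion for a
second family of hexagons.

\begin{Prob}
Prove that exactly one-third of the lozenge tilings of a $(2n-1,2n,2n-1)$
hexagon contain the central lozenge, and likewise for a $(2n,2n-1,2n)$
hexagon.
\end{Prob}

Our solution has three steps.
\begin{enumerate}
\item Label the unit triangles by monomials in $x,y,z$. The proportion we
want is then a coefficient of any solution $g$ of a congruence
$(x+y+z)g\equiv t$, where $t$ is a monomial.
\item Show that $g$ can be taken symmetric in $x,y,z$. This rests on the
fact that a symmetric form of odd degree in $y,z$ is divisible by $y+z$.
\item Compare the coefficients of $t$ on the two sides.
\end{enumerate}

The problem was solved by Helfgott and Gessel \cite{HG} and, independently,
by Ciucu and Krattenthaler \cite{CK}. Both papers evaluate determinants to
express the proportion for a $(k,q,k)$ hexagon as a hypergeometric sum, and
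then evaluate the sum with a certificate found by computer. In reporting these
solutions, Propp \cite{P} suggested looking for ``a proof whose simplicity is
comparable to that of the answer.'' Later work extended the formulas to other
lozenges and hexagons \cite{FK,F}. Most recently Sch\"onfelder \cite{S} used
creative telescoping to prove Krattenthaler's conjecture \cite{Kr} on the
deviation of such proportions from $1/3$.

The ingredients of our proof have the following sources. Lemma~\ref{Lem:K} is
the standard theory of Kasteleyn and Kenyon (see also \cite{Ku}). The labeling
by monomials comes from work on the weak Lefschetz property \cite{CGJL,CN}.
The solvability of the congruence in Lemma~\ref{Lem:Sym} amounts to a case of
a result of Migliore, Mir\'o-Roig, and Nagel \cite[Cor.~7.4]{MMN} on the
failure of that property. Step~3 is a finite version of the symmetry argument
for the infinite lattice recalled in \cite{Kr}. What appears to be new is the
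use of a symmetric solution to read off the proportion. We prove both lemmas
from scratch.

The solution occupies Sections \ref{Sec:Poly} and~\ref{Sec:Sym}.
Section~\ref{Sec:More}, on which it does not depend, recovers the general
formula of \cite{HG} for the central lozenge. We do not treat Propp's Problems
2 and~10, which concern other regions and are also solved in \cite{HG}.

\section{From Tilings to Polynomials}\label{Sec:Poly}

All polynomials have rational coefficients. We write $\ell=x+y+z$, and $[d]g$
for the coefficient of the monomial $d$ in $g$.

Let $s=a+b+c$. In barycentric coordinates $X,Y,Z\ge0$ with $X+Y+Z=s$, where
$X$ measures height, the $(a,b,c)$ hexagon is the region
\[X\le a+c,\qquad Y\le b+c,\qquad Z\le a+b.\]
We identify a unit triangle with the monomial
$x^{\lfloor X\rfloor}y^{\lfloor Y\rfloor}z^{\lfloor Z\rfloor}$, where
$(X,Y,Z)$ is its centroid (see Figure~\ref{Fig}). The upward triangles of the
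hexagon are then the monomials of degree $s-1$ outside the ideal
\[J=(x^{a+c},\,y^{b+c},\,z^{a+b}),\]
and its downward triangles are the monomials of degree $s-2$ outside $J$. The
three lattice neighbors of a downward triangle $d$ are $xd$, $yd$, and $zd$.

For the $(k,q,k)$ hexagon with $k+q=2p+1$, the center is
$(k,p+\frac12,p+\frac12)$. Thus the ideal and the central lozenge are
\begin{equation}\label{Eq:Center}
J=(x^{2k},\,y^{2p+1},\,z^{2p+1})\qquad\text{and}\qquad
\{x^{k}y^pz^p,\ x^{k-1}y^pz^p\}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.2cm,0cm)},y={(0.6cm,1.039cm)}]
\fill[gray!25] (1,1)--(2,0)--(2,1)--(1,2)--cycle;
\begin{scope}
\clip (1,0)--(3,0)--(3,1)--(1,3)--(0,3)--(0,1)--cycle;
\foreach \i in {1,2,3}{
  \draw[gray] (0,\i)--(4,\i);
  \draw[gray] (\i,0)--(\i,4);
  \draw[gray] (\i,0)--(0,\i);}
\end{scope}
\draw (2,2)--(1,3)--(0,3)--(0,2);
\draw[very thick] (1,0)--(3,0)--(3,1)--(2,2)--(0,2)--(0,1)--cycle;
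\node at (1.333,1.3) {\small $xyz$};
\node at (0.667,2.667) {\small $x^2$};
\node at (0.667,0.667) {\small $y^2$};
\node at (2.667,0.667) {\small $z^2$};
\node at (0.667,1.667) {\small $xy$};
\node at (1.667,1.667) {\small $xz$};
\node at (1.667,0.667) {\small $yz$};
\end{tikzpicture}
\caption{The $(1,2,1)$ hexagon with its central lozenge. One extra row gives
a region with threefold symmetry.}\label{Fig}
\end{figure}

\begin{Lem}\label{Lem:K}
Let $u$ be an upward triangle of the $(a,b,c)$ hexagon. The congruence
\[\ell g\equiv u\pmod J\]
has a solution $g$ that is homogeneous of degree $s-2$. For any such solution,
and any triangle $d$ of the hexagon adjacent to $u$, the proportion of tilings
containing the lozenge $\{u,d\}$ is $[d]g$.
\end{Lem}

\begin{proof}
Let $K$ be the matrix of multiplication by $\ell$ on $\mathbb Q[x,y,z]/J$,
from degree $s-2$ to degree $s-1$, in the monomial bases. Its entry $K_{u,d}$
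is 1 if $u$ and $d$ are adjacent and 0 otherwise. The hexagon can be tiled,
since it splits into three parallelograms. So $K$ is square, and the nonzero
terms of $\det K$ correspond to the tilings.

These terms all have the same sign. Indeed, view two tilings as perfect
matchings of the dual honeycomb graph. Their union consists of common edges
and disjoint cycles. Suppose that one of the cycles has length $2L$ and
encloses $F$ hexagonal faces and $V$ interior vertices. The disc it bounds has
$(6F+2L)/2$ edges, so Euler's formula gives $V+L-2F=1$. The interior vertices
are matched among themselves, so $V$ is even and $L$ is odd. Hence the two
permutations differ by a product of cycles of odd length, and their signs
agree.

It follows that $K$ is invertible, so $g$ exists and is unique modulo $J$.
The tilings containing $\{u,d\}$ contribute to $\det K$ the cofactor of
$K_{u,d}$. By Cramer's rule their proportion is $(K^{-1})_{d,u}=[d]g$.
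\end{proof}

\section{Computing Coefficients: A Symmetric Solution}\label{Sec:Sym}

Let $p=2n-1$, and put
\[t=(xyz)^p,\qquad I=(x^{2p+1},\,y^{2p+1},\,z^{2p+1}).\]
The two hexagons of the problem are the $(p,p+1,p)$ and $(p+1,p,p+1)$
hexagons. By \eqref{Eq:Center}, their ideals are
\[J_1=(x^{2p},\,y^{2p+1},\,z^{2p+1})\qquad\text{and}\qquad
J_2=(x^{2p+2},\,y^{2p+1},\,z^{2p+1}),\]
and their central lozenges are $\{t,t/x\}$ and $\{xt,t\}$.

\begin{Lem}\label{Lem:Sym}
There is a homogeneous polynomial $g$ of degree $3p-1$, symmetric in $x,y,z$,
such that $\ell g\equiv t\pmod I$.
\end{Lem}

\begin{proof}
Lemma~\ref{Lem:K} gives a homogeneous $f$ of degree $3p-1$ with
$\ell f\equiv t\pmod{J_1}$. Exchanging $y$ and $z$ preserves $\ell$, $t$, and
$J_1$, so after averaging we may assume that it preserves $f$. A monomial in
$J_1$ but not in $I$ has degree exactly $2p$ in $x$. Hence
\[\ell f-t\equiv x^{2p}\,r(y,z)\pmod I,\]
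where $r$, the coefficient of $x^{2p}$ in $\ell f-t$, is symmetric and
homogeneous of degree~$p$. As $p$ is odd, $r(y,-y)=r(-y,y)=-r(y,-y)$. Thus
$r(y,-y)=0$, and $r=(y+z)r_1$ for a polynomial $r_1$. Since $x^{2p+1}\in I$,
we have $\ell x^{2p}r_1\equiv x^{2p}r\pmod I$, and so
\[\ell\,(f-x^{2p}r_1)\equiv t\pmod I.\]
Every permutation of $x,y,z$ preserves $\ell$, $t$, and $I$. We may therefore
take $g$ to be the average of $f-x^{2p}r_1$ over the six permutations.
\end{proof}

One polynomial now settles both halves of the problem.

\begin{Thm}\label{Thm:Third}
For every $n\ge1$, the central lozenge occurs in exactly one-third of the
tilings of the $(2n-1,2n,2n-1)$ hexagon, and in exactly one-third of the
tilings of the $(2n,2n-1,2n)$ hexagon.
\end{Thm}

\begin{proof}
Take $g$ as in Lemma~\ref{Lem:Sym}. Since $t\notin I$, the coefficient of $t$
in $\ell g$ is~1, that is,
\[[t/x]g+[t/y]g+[t/z]g=1.\]
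The three terms are equal by symmetry, so $[t/x]g=1/3$. From $I\subset J_1$
and $xI\subset J_2$ we get
\[\ell g\equiv t\pmod{J_1}\qquad\text{and}\qquad
\ell\,(xg)\equiv xt\pmod{J_2}.\]
By Lemma~\ref{Lem:K}, the two proportions are $[t/x]g$ and
$[t](xg)=[t/x]g$.
\end{proof}

\begin{note}
For $n=1$, Lemma~\ref{Lem:Sym} is the familiar factorization
\[(x+y+z)\cdot\tfrac13(xy+yz+zx-x^2-y^2-z^2)=xyz-\tfrac13(x^3+y^3+z^3).\]
In general, $I$ describes the hexagon with sides alternately $p$ and $p+1$,
which is one row larger than the first of our hexagons and one row smaller
than the second. The proof borrows its threefold symmetry. The parity of $p$
is essential: in the $(2,3,2)$ hexagon the proportion is $1/5$.
\end{note}

\section{Computing More Coefficients}\label{Sec:More}

For the other $(k,q,k)$ hexagons we solve the congruence of Lemma~\ref{Lem:K}
row by row. Let $k,q\ge1$ and $N=k+q=2p+1$, where $p$ may now have either
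parity. Let $P_0,\dots,P_{N-1}$ be the monic orthogonal polynomials for the
inner product
\[\langle\varphi,\psi\rangle=\sum_{v=-p}^{p}\varphi(v)\psi(v),\]
and put $h_j=\langle P_j,P_j\rangle$. We write
$\Delta\varphi(v)=\varphi(v+1)-\varphi(v)$. The next formula is a case of
Johansson's description of the tilings by Hahn polynomials \cite{J}; we derive
it directly.

\begin{Prop}\label{Prop:Proj}
The proportion of tilings of the $(k,q,k)$ hexagon that contain the central
lozenge is $\sum_{j=0}^{k-1}P_j(0)^2/h_j$.
\end{Prop}

\begin{proof}
Let $g$ solve $\ell g\equiv x^k(yz)^p$ modulo the ideal in \eqref{Eq:Center}.
Write $g\equiv\sum_{i=0}^{2k-1}x^ig_i$, where
$g_i\in\mathbb Q[y,z]/(y^N,z^N)$ has degree $2p+k-1-i$, and put $g_{-1}=0$.
For $0\le i<2k$, the element $g_{i-1}+(y+z)g_i$ is $(yz)^p$ if $i=k$ and is 0
otherwise. The equations with $i<k$ and those with $i\ge k$ give,
respectively,
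\begin{equation}\label{Eq:Rows}
(y+z)^kg_{k-1}=0,\qquad (yz)^p-g_{k-1}=\pm(y+z)^kg_{2k-1}.
\end{equation}
Write $g_{k-1}=\sum_{v=-p}^p(-1)^v\varphi(v)\,y^{p+v}z^{p-v}$. By
Lemma~\ref{Lem:K}, the proportion is $\varphi(0)$.

For $-p\le v\le p-k$, the coefficient of $y^{p+v+k}z^{p-v}$ in the first
equation of \eqref{Eq:Rows} gives $\Delta^k\varphi(v)=0$. So $\varphi$ is a
polynomial of degree less than $k$. For $j<k$, consider the linear functional
$y^{p+v}z^{p-v}\mapsto(-1)^vP_j(v)$ on forms of degree $2p$. It vanishes on
the multiples of $(y+z)^k$, because $\Delta^kP_j=0$. Applied to the second
equation, it gives $\langle\varphi,P_j\rangle=P_j(0)$. Hence
$\varphi=\sum_{j<k}P_j(0)P_j/h_j$.
\end{proof}

The $P_j$ are Chebyshev's discrete polynomials. Their norms are classical
\cite[\S2.8]{Sz}, and we include the usual computation.

\begin{Lem}\label{Lem:Norm}
For $0\le j<N$ we have
$\displaystyle h_j=\frac{j!^4}{(2j)!}\binom{N+j}{2j+1}$.
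\end{Lem}

\begin{proof}
The polynomial $w(v)=\binom{p+v}{j}\binom{p+j-v}{j}$ vanishes at the integers
with $-p\le v<-p+j$ or $p<v\le p+j$. Summation by parts therefore gives, for
every polynomial $\psi$,
\[\langle\Delta^jw,\psi\rangle=(-1)^j\sum_{v=-p+j}^{p}w(v)\,\Delta^j\psi(v-j).\]
This is 0 when $\deg\psi<j$, so comparison of leading coefficients shows that
$\Delta^jw=(-1)^j(2j)!\,P_j/j!^3$. Now take $\psi=P_j$, for which
$\Delta^j\psi=j!$, and use Vandermonde's convolution
$\sum_{v=-p+j}^pw(v)=\binom{N+j}{2j+1}$.
\end{proof}

Write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. We obtain the formula
of \cite{HG}.

\begin{Thm}\label{Thm:General}
Let $m,n\ge1$, and let $T$ be the number of tilings of a $(2m-1,2n,2m-1)$ or
$(2m,2n-1,2m)$ hexagon. The number of them that contain the central lozenge is
\[\frac{T}{2m+2n-1}\sum_{j=0}^{m-1}
\frac{(\frac12)_j^2\,(\frac54)_j\,(1-m-n)_j\,(m+n)_j}
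{(1)_j^2\,(\frac14)_j\,(\frac12+m+n)_j\,(\frac32-m-n)_j}.\]
\end{Thm}

\begin{proof}
The inner product is invariant under $v\mapsto-v$, so the three-term
recurrence has the form $P_{j+1}=vP_j-\lambda_jP_{j-1}$. By
Lemma~\ref{Lem:Norm},
\[\lambda_j=\frac{h_j}{h_{j-1}}=\frac{j^2(N^2-j^2)}{4(4j^2-1)}.\]
Thus $P_j(0)=0$ for odd $j$, while
$P_{2j}(0)=\pm\lambda_1\lambda_3\cdots\lambda_{2j-1}$ and
$h_{2j}=N\lambda_1\lambda_2\cdots\lambda_{2j}$. Therefore
\[\frac{P_{2j}(0)^2}{h_{2j}}
=\frac1N\prod_{i=1}^j\frac{\lambda_{2i-1}}{\lambda_{2i}}
=\frac1N\prod_{i=1}^j
\frac{(i-\frac12)^2\,(i+\frac14)\,(i-1-p)\,(i+p)}
{i^2\,(i-\frac34)\,(i+\frac12+p)\,(i-\frac12-p)}.\]
For both hexagons $p=m+n-1$, and $2j<k$ means $j\le m-1$. The result follows
from Proposition~\ref{Prop:Proj}.
\end{proof}

\begin{note}
By MacMahon's formula \cite{M}, a $(k,q,k)$ hexagon has
\[T=\frac{V_{2k+q-1}V_{q-1}V_{k-1}^2}{V_{k+q-1}^2V_{2k-1}}\]
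tilings, where $V_r=1!\,2!\cdots r!$. This gives the prefactors as they are
written in \cite{HG}. Comparing Theorems \ref{Thm:Third}
and~\ref{Thm:General} shows that for $m=n$ the sum equals $(4n-1)/3$. This is
the identity that is proved in \cite{HG} by the Wilf--Zeilberger method.
\end{note}

\begin{thebibliography}{99}

\bibitem{CGJL}
C. Chen, A. Guo, X. Jin, and G. Liu, ``Trivariate monomial complete
intersections and plane partitions,'' {\em J. Commut. Algebra} 3 (2011),
459--489.

\bibitem{CK}
M. Ciucu and C. Krattenthaler, ``The number of centered lozenge tilings of a
symmetric hexagon,'' {\em J. Combin. Theory Ser. A} 86 (1999), 103--126.

\bibitem{CN}
D. Cook II and U. Nagel, ``Enumerations of lozenge tilings, lattice paths, and
perfect matchings and the weak Lefschetz property,'' arXiv:1305.1314.

\bibitem{F}
I. Fischer, ``Enumeration of rhombus tilings of a hexagon which contain a
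fixed rhombus in the centre,'' {\em J. Combin. Theory Ser. A} 96 (2001),
31--88.

\bibitem{FK}
M. Fulmek and C. Krattenthaler, ``The number of rhombus tilings of a symmetric
hexagon which contain a fixed rhombus on the symmetry axis, I,''
{\em Ann. Combin.} 2 (1998), 19--40.

\bibitem{HG}
H. Helfgott and I. M. Gessel, ``Enumeration of tilings of diamonds and
hexagons with defects,'' {\em Electron. J. Combin.} 6 (1999), R16;
arXiv:math/9810143.

\bibitem{J}
K. Johansson, ``Non-intersecting paths, random tilings and random matrices,''
{\em Probab. Theory Related Fields} 123 (2002), 225--280.

\bibitem{K}
P. W. Kasteleyn, ``The statistics of dimers on a lattice, I,'' {\em Physica}
27 (1961), 1209--1225.

\bibitem{Ke}
R. Kenyon, ``Local statistics of lattice dimers,'' {\em Ann. Inst. H.
Poincar\'e Probab. Statist.} 33 (1997), 591--618.

\bibitem{Kr}
C. Krattenthaler, ``A (conjectural) 1/3-phenomenon for the number of rhombus
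tilings of a hexagon which contain a fixed rhombus,'' arXiv:math/0101009.

\bibitem{Ku}
G. Kuperberg, ``Symmetries of plane partitions and the permanent-determinant
method,'' {\em J. Combin. Theory Ser. A} 68 (1994), 115--151.

\bibitem{M}
P. A. MacMahon, {\em Combinatory Analysis,} Vol.~2, Cambridge University
Press, 1916.

\bibitem{MMN}
J. Migliore, R. M. Mir\'o-Roig, and U. Nagel, ``Monomial ideals, almost
complete intersections and the weak Lefschetz property,'' {\em Trans. Amer.
Math. Soc.} 363 (2011), 229--257.

\bibitem{P}
J. Propp, ``Enumeration of matchings: problems and progress,'' in {\em New
Perspectives in Geometric Combinatorics,} MSRI Publications 38, Cambridge
University Press, 1999, pp.~255--291; arXiv:math/9904150.

\bibitem{S}
M. Sch\"onfelder, ``The 1/3-phenomenon of placement probabilities of tilings
in the semiregular hexagon,'' arXiv:2607.10449.

\bibitem{Sz}
G. Szeg\H{o}, {\em Orthogonal Polynomials,} 4th ed., American Mathematical
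Society, Providence, 1975.

\end{thebibliography}
\end{document}
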